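\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\torso}{\mathrm{torso}}

\title{Embedding $K_h$-Minor-Free Graphs into Graphs of\\
Treewidth $O(\eps^{-1}\log n)+2^{O(h^2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Cohen-Addad, Conroy, Le, Pilipczuk, and Pilipczuk embedded $n$-vertex apex-minor-free graphs of polynomial aspect ratio into random graphs of treewidth $O(\eps^{-1}\log^3 n)$ with expected distortion $1+\eps$. Le recently obtained treewidth $O_h(\eps^{-1}\log n)$ for all $K_h$-minor-free graphs. We show that the factor depending on $h$ can be removed: treewidth $O(\eps^{-1}\log n)+2^{O(h^2)}$ suffices, with absolute constants, and the additive term cannot be lowered to $2^{o(h^2)}$.

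More precisely, let $\kappa=\eps^{-1}\log n$. We prove that the optimal treewidth is
$\Theta(\kappa+h^2\kappa/\log\kappa)$
whenever $h^{C}\le\kappa\le n^{1/C}$, where $C$ is an absolute constant. The upper bound pays for the excluded minor only once in every $\Theta(\log\kappa)$ or more levels of a separator recursion, and all other levels cost as much as in a planar graph. The lower bound shows that this payment is necessary.
\end{abstract}

\section{Introduction}

A problem about distances in a graph can often be solved approximately by moving it to a simpler graph with nearly the same distances. A \emph{stochastic embedding} of an edge-weighted graph $G$ is a random edge-weighted graph $H$, the \emph{host}, with $V(G)\subseteq V(H)$ and $d_H(u,v)\ge d_G(u,v)$ for all $u,v\in V(G)$. It has \emph{expected distortion} $\alpha$ if $\E[d_H(u,v)]\le\alpha\cdot d_G(u,v)$ for all such pairs. With trees as hosts, distortion $O(\log n)$ is always achievable~\cite{Bar96,FRT04}. Approximation schemes need distortion $1+\eps$, and then even planar graphs require hosts of treewidth $\Omega(\log n)$~\cite{CG04}.

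Cohen-Addad, Le, Pilipczuk, and Pilipczuk~\cite{CLPP23} proved that polylogarithmic treewidth suffices for minor-free graphs of polynomial aspect ratio. Chang et al.~\cite{CCCLPP25} improved the bound to $O(\eps^{-1}\log^2\Phi\log(n\Phi))$ for apex-minor-free graphs of aspect ratio $\Phi$, and conjectured $O(\eps^{-1}\log n)$ for planar graphs. Le~\cite{Le26} has now proved their conjecture, and obtained treewidth $O_h(\eps^{-1}\log n)$ for $K_h$-minor-free graphs.

The factor hidden in $O_h(\cdot)$ matters. A dynamic program that runs in time $2^{O(\mathrm{tw})}n^{O(1)}$ takes time $n^{O_h(1/\eps)}$ on these hosts, so the excluded minor ends up in the exponent. Since separators of $K_h$-minor-free graphs can be $\Omega(h)$ times larger than those of planar graphs, one might expect such a factor to be unavoidable. We show that it can be removed. Logarithms are to base $2$, and all constants hidden by asymptotic notation from now on are absolute.

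\begin{theorem}\label{thm:main}
Let $G$ be a connected $K_h$-minor-free graph with $n\ge4$ vertices and positive edge lengths. Let $\eps\in(0,1)$ and $\kappa=\eps^{-1}\log n$. Then $G$ has a stochastic embedding with expected distortion $1+\eps$ into graphs of treewidth
\[
O\Big(\kappa+\frac{h^2\kappa}{\log\kappa}\Big)+h^{O(1)}\ \le\ O(\eps^{-1}\log n)+2^{O(h^2)} .
\]
The hosts have vertex set $V(G)$. For rational input they can be computed in time $f(h)$ times a fixed polynomial in the input size, for some function $f$.
\end{theorem}

The dynamic programs above therefore run in time $f(h)\cdot n^{O(1/\eps)}$. Marx, Pilipczuk, and W\k{e}grzycki~\cite{MPW26} recently obtained a similar additive dependence on the minor for a different problem, that of approximating treewidth. Our bound is optimal in all three parameters.

\begin{theorem}\label{thm:lower}
There are constants $c,C>0$ with the following property. Let $h\ge5$, $\eps\in(0,1)$ and $\kappa=\eps^{-1}\log n$, and suppose that $h^C\le\kappa\le n^{1/C}$. Then there is a $K_h$-minor-free graph with at most $n$ vertices for which every stochastic embedding with expected distortion $1+\eps$ uses a host of treewidth at least $c\,(\kappa+h^2\kappa/\log\kappa)$.
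\end{theorem}

In particular, an upper bound $A\kappa+f(h)$ with $A$ constant forces $f(h)=2^{\Omega(h^2)}$. To see this, take $h$ large, $\eta=c/(A+1)$, $\kappa=2^{\eta h^2}$ and $n=2^{\lceil C\eta h^2\rceil}$. The lower bound is then at least $(A+1)\kappa$.

For fixed $h$ and $\eps$, the two theorems match for all large $n$. We do not determine the optimum when $\kappa<h^C$, where the term $h^{O(1)}$ coming from the graph minor structure theorem may dominate.

\paragraph{A brief overview of Le's embedding.}
By minimax duality, it is enough to fix a \emph{demand} on each edge and to keep the total of demand times length, the \emph{mass}, from growing much. For a planar graph, Le chooses $O(k^2)$ vertices that hit every ball holding a $1/k^2$ fraction of the mass, and grows a shortest-path forest from them. Some $O(k)$ root paths of this forest form a balanced separator. He thickens these paths by a random amount, proportional to the distance from the chosen vertices, and reroutes the edges leaving the thickened set through the roots. This increases the mass by a factor $1+O(1/k)$. The recursion has $O(\log n)$ levels, so $k=O(\kappa)$ suffices. In a $K_h$-minor-free graph the bounds depend on $h$; for instance, the hitting set, taken from~\cite{BCE21}, is larger by a factor exponential in $h$. This dependence is paid at every level.

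\paragraph{Our ideas.}
We keep the demands and the random thickening from~\cite{Le26}. We also keep, from~\cite{CCCLPP25}, the recursion that balances boundary vertices as well as interior ones. Three things are different.

First, we replace the hitting set by a greedy construction that works in \emph{every} graph with absolute constants. The metric part of the argument then does not depend on $h$.

Second, we run the recursion in \emph{phases}, each of which shrinks the graph by a factor of about $\sqrt k$. A phase begins by setting aside $O(k)$ vertices. This leaves graphs that lie on surfaces of Euler genus $O(h^2)$, except for vortices and small attached parts. One cut, of cost $O(h^2/k)$, removes all the genus. The next $O(\log k)$ cuts cost $O(1/k)$ each. New genus can appear only in the next phase, so the total cost is
\[
O\Big(\frac{\log n}{\log k}\cdot\frac{h^2+\log k}{k}\Big).
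\]

Third, vortices must contribute only additively. We arrange that a separator made of $O(k)$ root paths enters them at most three times, and that the cut removing the genus enters them $O(h^2)$ times. This part adapts the layering arguments of Lipton and Tarjan~\cite{LT79} and of Djidjev and Venkatesan~\cite{DV95} to the Voronoi diagram of a forest, used as in~\cite{MP22}. Vortices are projected to their boundaries as in~\cite{Gro03}.

The lower bound has the same shape. It nests $\Omega(\log n/\log k)$ levels of a graph of genus $\Theta(h^2)$, each of which forces a loss of $\Omega(h^2/k)$.

\section{Technical Overview}

This section states the main ingredients and derives Theorem~\ref{thm:main}. We may assume $h\ge5$. Graphs may have parallel edges. A \emph{graph with demands} has a length $\ell(e)>0$ and a demand $c(e)\ge0$ on each edge, and its \emph{mass} is $\mu(G)=\sum_e c(e)\ell(e)$. For a parameter $k$, put
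\[
\Lambda=\frac{\log n}{k}\Big(1+\frac{h^2}{\log k}\Big).
\]

\begin{theorem}\label{thm:weighted}
There is a constant $C_0$ such that the following holds for all integers $k\ge h^{C_0}$. Let $G$ be a connected $K_h$-minor-free graph with demands and with $n>k$ vertices. There is a graph $H$ on $V(G)$ of treewidth $O(k)$ such that $d_H\ge d_G$ and
$\sum_{uv\in E(G)}c(uv)\,d_H(u,v)\le e^{O(\Lambda)}\mu(G)$.
\end{theorem}

The proof combines a metric statement with a topological one. A \emph{rooted forest} of $G$ is a spanning forest with a root in each tree. A \emph{root path} runs in the forest from a vertex to its root. Vertex weights are always nonnegative. The metric statement provides a forest along which it is cheap to cut, whichever root paths are chosen later.

\begin{theorem}\label{thm:cut}
Let $G=(V,E)$ be a connected graph with demands and vertex weights $\nu$, and let $q\ge1$ be an integer. Then $G$ has a rooted forest with at most $2q$ roots and the following property. For any $s\ge1$ root paths, with union $P$ and set of roots $S$, there is a set $U$ with $P\subseteq U\subseteq V$ such that every component of $G[U]$ meets $S$, and
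\[
\nu(U\setminus S)\le O(s/q)\cdot\nu(V),\qquad
\sum_{uv\in E:\ u\in U,\ v\notin U}c(uv)\,d_{G[U]}(u,S)\le O(s/q)\cdot\mu(G).
\]
\end{theorem}

For $W\subseteq V(G)$, we call the components of $G-W$ \emph{pockets}. The graph $\torso(G,W)$ is obtained from $G[W]$ by turning the neighborhood of each pocket into a clique. Two vertex sets \emph{touch} if they intersect or are joined by an edge. The next definition keeps what we need from an embedding with vortices.

\begin{definition}[Model]\label{def:model}
A \emph{$(g,p)$-model} of a graph $J$ consists of a simple graph $M$ of Euler genus at most $g$, a vertex $w$ of $M$, a set $R$ of neighbors of $w$, and nonempty connected sets $\varphi(v)\subseteq V(M)\setminus\{w\}$ for $v\in V(J)$, such that:
\begin{itemize}
\item $\varphi(u)$ and $\varphi(v)$ touch whenever $uv\in E(J)$;
\item each $\varphi(v)$ is a subset of $R$ or a single vertex outside $R$;
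\item each vertex of $R$ lies in at most $p$ of the sets, and each other vertex in at most one.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:paths}
Let $G$ be connected, let $W\subseteq V(G)$, and suppose that $\torso(G,W)$ has a $(g,p)$-model with $p\ge1$. Fix a rooted forest of $G$ with at most $q$ roots.
\begin{enumerate}
\item[(a)] If $g\ge1$, there are $O(\sqrt{gq}+gp)$ root paths such that $\torso(G[C],C\cap W)$ has a $(0,p)$-model for every connected set $C$ avoiding them.
\item[(b)] If $g=0$, then for all vertex weights $\nu$ there are $O(\sqrt q+p)$ root paths such that every connected set $C$ that avoids them and meets $W$ has $\nu(C)\le\nu(V(G))/2$.
\end{enumerate}
\end{theorem}

In both parts, $p$ does not multiply $\sqrt q$. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:weighted} by multiplicative weights, in the manner of~\cite{CCGGP98}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
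Delete every edge that is not a shortest path between its ends. This preserves distances. Let $m$ edges remain. Take $k=\lceil K(\kappa+h^2\kappa/\log\kappa)\rceil+h^{C_0}$ for a large constant $K$. If $n\le k$, then $G$ is its own host. Otherwise $\Lambda\le\eps/K$, so the factor in Theorem~\ref{thm:weighted} is at most $1+\delta$ with $\delta=\eps/5$.

For a host $H$ and an edge $e=uv$, put $y_e=d_H(u,v)/\ell(e)-1\ge0$. Start with weights $x_e=1$ and repeat the following $N=\lceil m\log(2m)\rceil$ times. Let $\pi_e=x_e/\sum_f x_f$, and apply Theorem~\ref{thm:weighted} with demands $(\pi_e+1/m)/(2\ell(e))$, which have mass $1$. The host satisfies $\sum_e\pi_ey_e\le2\delta$ and $y_e\le2m\delta$ for all $e$. Multiply each $x_e$ by $1+y_e/(2m\delta)$.

Each round multiplies $\sum_e x_e$ by at most $1+1/m$, and multiplies $x_e$ by at least $2^{y_e/(2m\delta)}$. Hence the average of $y_e$ over the rounds is at most
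\[
\frac{2m\delta}{N}\Big(\log m+\frac{1.5\,N}{m}\Big)\le5\delta=\eps .
\]
A uniformly random one of the $N$ hosts thus has expected distortion $1+\eps$ on every edge. Summing along shortest paths gives the same for all pairs.

For the second form of the bound, note that $h^2\kappa/\log\kappa$ is at most $\kappa$ if $\log\kappa\ge h^2$, and at most $h^22^{h^2}$ otherwise. The running time is discussed at the end of Section~\ref{sec:paths}.
\end{proof}

\section{Preliminaries}

We use the standard notions of tree decomposition, treewidth, minor and branch set. Every clique lies in some bag of a tree decomposition. The \emph{adhesion sets} are the intersections of adjacent bags, and the torso of a bag is obtained by turning its adhesion sets into cliques. Surfaces are closed and connected unless stated otherwise. The Euler genus of a surface with boundary is that of the surface obtained by capping its boundary circles with discs.

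A graph is \emph{nearly embedded with $r$ vortices of width $p$} if it is a union $J_0\cup J_1\cup\dots\cup J_r$ of the following form. The graph $J_0$ is drawn in a surface. The \emph{vortices} $J_1,\dots,J_r$ are pairwise disjoint, and are assigned pairwise disjoint closed discs. The disc of $J_i$ meets the drawing exactly in the common vertices $x_1,\dots,x_s$ of $J_0$ and $J_i$, which lie on its boundary in this order. Finally, $J_i$ has a path decomposition $B_1,\dots,B_s$ with $x_j\in B_j$ and $|B_j|\le p$. We use the structure theorem of Robertson and Seymour with the bounds of Gorsky, Seweryn, and Wiederrecht.

\begin{theorem}[\cite{RS03,GSW25}]\label{thm:structure}
There is $p=h^{O(1)}$ such that every $K_h$-minor-free graph has a tree decomposition with the following properties. Adhesion sets have size at most $p$. The torso of each bag, after deleting a set of at most $p$ \emph{apices}, is nearly embedded in a surface of Euler genus $O(h^2)$ with $O(h^2)$ vortices of width $p$. This structure can be found in time $f(h)\cdot n^{O(1)}$.
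\end{theorem}

\begin{observation}\label{obs:model}
Each of these torsos, after deleting its apices, has a $(g,p)$-model with $g=O(h^2)$. So does each of its subgraphs.
\end{observation}

\begin{proof}
In each disc draw the path $x_1\dots x_s$ and a new center adjacent to all the $x_j$. Identify all centers to one vertex $w$. Each identification raises the Euler genus by at most $2$. Discard parallel edges, and let $R$ consist of the vertices $x_j$ of all discs. Put $\varphi(v)=\{x_j: v\in B_j\}$ if $v$ lies in a vortex, and $\varphi(v)=\{v\}$ otherwise. For a subgraph, restrict $\varphi$.
\end{proof}

We also need a standard consequence of the tree--cotree decomposition~\cite{Epp03}.

\begin{lemma}\label{lem:cotree}
Let $J$ be a connected graph drawn in a surface of Euler genus $\gamma$, with a rooted spanning tree. There are at most $2\gamma$ root paths whose contraction into the root leaves a planar graph.
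\end{lemma}

\begin{proof}
We may assume that all faces are discs, without increasing $\gamma$. The tree together with some $\gamma$ further edges has a single face, which is a disc. This stays true when we delete leaves other than the root. What remains is the root, the $\gamma$ edges, and the root paths of their ends. Collapsing it to a point turns the surface into a sphere.
\end{proof}

\section{The Embedding Framework: Proof of Theorem~\ref{thm:weighted}}

Fix $p$ and $g\ge1$ as in Theorem~\ref{thm:structure} and Observation~\ref{obs:model}. By choosing $C_0$ large, we may assume that $\sqrt k$ exceeds any given constant multiple of $p$ and of $g$.

\subsection{Partial embeddings}

The host is built by one operation. Let $uv$ be an edge, and let $Q$ be a path from $u$ to a vertex $z$ that avoids $v$. To \emph{reroute} $uv$ along $Q$, we replace it by an edge $zv$ of length $\ell(uv)+\ell(Q)$ and demand $c(uv)$, and we add $c(uv)$ to the demand of every edge of $Q$. The mass grows by $2c(uv)\ell(Q)$. If $H$ arises from $G$ by reroutings, then
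\begin{equation}\label{eq:reroute}
d_H\ge d_G\qquad\text{and}\qquad\sum_{uv\in E(G)}c(uv)\,d_H(u,v)\le\mu(H).
\end{equation}
The first inequality holds because each new edge is as long as a walk between its ends. For the second, keep a walk between the ends of each original edge, and update it at each rerouting. The current demand of an edge is then the total original demand of the walks that use it, counted with multiplicity.

\begin{definition}[Partial Embedding]
Let $H$ arise from $G$ by reroutings, and let $X\subseteq V(G)$. A \emph{region} is the vertex set $A$ of a component of $H-X$. Its \emph{boundary} $\partial A$ is its neighborhood in $H$. Let $H_A$ be the graph on $A\cup\partial A$ formed by the edges with an end in $A$.

The pair $(H,X)$ is a \emph{partial embedding} of $G$ if every $H_A$ is a minor of $G$ in which each vertex of $A$ is its own branch set. It has \emph{width} $b$ if $\torso(H,X)$ has a tree decomposition with bags of size at most $b$. It has \emph{growth} $\theta\ge1$ if $\mu(H)\le\theta\mu(G)$.
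\end{definition}

Each $\partial A$ is a clique of the torso, so $|\partial A|\le b$. Each region is connected in $G$ as well.

\begin{lemma}\label{lem:single}
Let $U$ and $S$ be as in Theorem~\ref{thm:cut}. There is a partial embedding $(H,S)$ of $G$, of width $s$ and growth $1+O(s/q)$, in which every region is a subset of $U\setminus S$ or a component of $G-U$.
\end{lemma}

\begin{proof}
Take a shortest-path forest of $G[U]$ rooted at $S$. Reroute each edge $uv$ with $u\in U\setminus S$ and $v\notin U$ along the root path of $u$ in this forest. Theorem~\ref{thm:cut} bounds the growth, and no edge now joins $U\setminus S$ to $V\setminus U$. If $A\subseteq U$, then $H_A$ is a subgraph of $G$. Otherwise $H_A$ is a subgraph of the graph obtained by contracting each tree of this forest into its root.
\end{proof}

Partial embeddings can be substituted into regions. In doing so we may \emph{freeze} some boundary vertices, which means that we leave their edges alone.

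\begin{lemma}\label{lem:refine}
Let $(H,X)$ be a partial embedding of $G$ of width $b$. For some of its regions $A$, let $K_A\subseteq\partial A$, and let $(H^A,X^A)$ be a partial embedding of $H_A-K_A$ of width $b'$ and growth $\theta$. Perform all their reroutings in $H$, and add all the sets $X^A$ to $X$. The result is a partial embedding of $G$ of width $\max\{b,\ b'+\max_A|\partial A|\}$ and mass at most $\theta\mu(H)$. Each new region $A'\subseteq A$ lies in a region $A''$ of $(H^A,X^A)$, and
\[
\partial A'\subseteq K_A\cup\partial A''\cup(\partial A\cap A'').
\]
\end{lemma}

\begin{proof}
The graphs $H_A$ are edge-disjoint, so the reroutings do not interfere and the mass bound holds. The new regions in $A$ are the components of $H^A-X^A-\partial A$, which gives the last statement. The graph of $A'$ consists of a subgraph of $(H^A)_{A''}$ and unchanged edges from $A'$ to $K_A$. It is therefore a minor of $H_A$, and hence of $G$, with each vertex of $A'$ as its own branch set. For the width, add $\partial A$ to every bag of the decomposition of $\torso(H^A,X^A)$, and attach this decomposition to a bag of $\torso(H,X)$ containing $\partial A$.
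\end{proof}

\subsection{The planar levels}

Rerouting may destroy a model, but it does not destroy the separators that the model provides.

\begin{lemma}\label{lem:minor}
Let $G$ be connected, and let $\torso(G,W)$ have a $(0,p)$-model. Let $G'$ be a connected minor of $G$, and let $W'$ be a set of vertices of $G'$ whose branch sets meet $W$. Then the conclusion of Theorem~\ref{thm:paths}(b) holds for $(G',W')$ and every rooted forest of $G'$ with at most $q$ roots.
\end{lemma}

\begin{proof}
Lift the edges of the forest to $G$, and add a spanning tree of each branch set. Choose one root in the branch set of each old root. Attach the remaining vertices of $G$ as descendants. The branch sets met by a root path of the new forest form a root path of the old one. Put the weight of each vertex of $G'$ on one vertex of its branch set, apply Theorem~\ref{thm:paths}(b) in $G$, and project the paths to $G'$. A connected set that avoids the projected paths and meets $W'$ lifts to a connected set of the same weight that avoids the paths in $G$ and meets $W$.
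\end{proof}

\begin{lemma}\label{lem:planar}
Let $G$ be a connected graph with demands and vertex weights $\omega$ of total at most $1$. Suppose that $\torso(G,W)$ has a $(0,p)$-model. Then $G$ has a partial embedding of width $O(k)$ and growth $1+O(k^{-1}\log k)$ in which every region avoids $W$ or has weight at most $k^{-1/2}$.
\end{lemma}

\begin{proof}
Start from $(G,\varnothing)$ and perform $2\lceil\frac12\log k\rceil$ rounds. In each round we treat every region $A$ that meets $W$. In odd rounds, let $\nu$ equal $\omega$ on $A$ and $0$ on $\partial A$. In even rounds, let $\nu$ be the indicator function of $\partial A$.

Apply Theorem~\ref{thm:cut} to $H_A$ with $q=k^2$. Choose root paths by Lemma~\ref{lem:minor} with $W'=W\cap A$. Their number is at most some $s=O(k)$. Substitute the partial embedding of Lemma~\ref{lem:single} into $A$, with nothing frozen. Each round multiplies the mass by $1+O(1/k)$, which gives the growth bound.

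Let $A'\subseteq A$ be a new region that meets $W$, and let $A''$ be as in Lemma~\ref{lem:refine}. If $A''\subseteq U\setminus S$, it carries an $O(1/k)$ fraction of $\nu$. Otherwise it is connected, avoids the chosen paths and meets $W'$. In both cases it carries at most half of $\nu$. So an odd round gives $\omega(A')\le\omega(A)/2$ and $|\partial A'|\le|\partial A|+s$, and an even round gives $|\partial A'|\le|\partial A|/2+s$.

By induction, regions meeting $W$ have at most $3s$ boundary vertices before odd rounds and at most $4s$ before even rounds. The width is thus at most $5s$. At the end, these regions have weight at most $k^{-1/2}$.
\end{proof}

\subsection{One phase}

\begin{lemma}\label{lem:phase}
Let $G$ be a $K_h$-minor-free graph with demands and vertex weights $\omega$ of total at most $1$. Then $G$ has a partial embedding of width $O(k)$ and growth $1+O((h^2+\log k)/k)$ in which every region has weight at most $k^{-1/2}$.
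\end{lemma}

\begin{proof}
\emph{Step 1: remove the apices.}
Root the tree decomposition of Theorem~\ref{thm:structure}, and charge $\omega(v)$ to the highest node whose bag contains $v$. Working from the leaves up, mark a node when it and its descendants not yet cut off by a mark have total charge above $k^{-1/2}$. Also mark the root. At most $\sqrt k+1$ nodes are marked, and every connected set of unmarked nodes has charge at most $k^{-1/2}$.

Let $X$ contain, for each marked node, its apices and its adhesion set with its parent. Then $|X|=O(p\sqrt k)=O(k)$, and $(G,X)$ is a partial embedding of width $|X|$.

Consider a region $A$. The nodes whose bags meet $A$ form a subtree that uses no edge from a marked node to its parent. So they lie in one of the subtrees left by deleting these edges. That subtree has a unique marked node $t$, at its top. Let $W$ be the intersection of $A$ with the bag of $t$. The bags meeting a given pocket of $(G[A],W)$ form a connected set of unmarked nodes below a single child of $t$. Hence the pocket has weight at most $k^{-1/2}$, and its neighborhood in $G[A]$ lies in the adhesion set of that child. By Observation~\ref{obs:model}, $\torso(G[A],W)$ has a $(g,p)$-model.

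\smallskip\noindent\emph{Step 2: remove the genus.}
For each region $A$, freeze $\partial A$ and apply Theorem~\ref{thm:cut} to $G[A]$, with weights $\omega$ and $q=\lceil k^2/g\rceil$. Use the $s=O(\sqrt{gq}+gp)=O(k)$ root paths of Theorem~\ref{thm:paths}(a), and substitute the partial embedding of Lemma~\ref{lem:single}. The width remains $O(k)$, and the growth is $1+O(g/k)$.

The new regions inside $U$ have weight $O(g/k)$, which is at most $k^{-1/2}$. Every other new region $A'$ is a component of $G[A]-U$. It still induces the graph $G[A']$, and $\torso(G[A'],W\cap A')$ has a $(0,p)$-model.

\smallskip\noindent\emph{Step 3: run the planar levels.}
For each such $A'$, freeze $\partial A'$ and substitute the partial embedding of Lemma~\ref{lem:planar}. The width remains $O(k)$, and the mass grows by a further factor $1+O(k^{-1}\log k)$. A resulting region either has weight at most $k^{-1/2}$ or avoids $W$. In the second case it lies in a pocket from Step~1, so the same bound holds.
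\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Let $b=O(k)$ bound the width in Lemma~\ref{lem:phase}. Start from $(G,\varnothing)$. In each phase, apply Lemma~\ref{lem:phase} to the graph $H_A$ of every region $A$, and substitute the result with nothing frozen. This is allowed because $H_A$ is a minor of $G$. As weights, use $1/(2|A|)$ on each vertex of $A$ and $1/(2|\partial A|)$ on each vertex of $\partial A$. By Lemma~\ref{lem:refine}, every new region $A'\subseteq A$ satisfies
\[
|A'|\le2k^{-1/2}|A|\qquad\text{and}\qquad|\partial A'|\le b+2k^{-1/2}|\partial A|.
\]
So boundaries never exceed $2b$, and the width never exceeds $3b$. After $O(\log n/\log k)$ phases no region is left. Then $X=V(G)$, and $H=\torso(H,X)$ has treewidth less than $3b$. The total growth is $e^{O(\Lambda)}$, and \eqref{eq:reroute} completes the proof.
\end{proof}

\section{Cheap Cuts along Root Paths: Proof of Theorem~\ref{thm:cut}}

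Distances in this section are taken in $G$ unless indicated, and $B(v,r)$ is the closed ball of radius $r$ around $v$. Choose a probability measure $m$ on $V$ such that
\begin{equation}\label{eq:m}
m(v)\ge\frac{\nu(v)}{2\nu(V)}\qquad\text{and}\qquad
m(v)\ge\frac1{4\mu(G)}\sum_{e\ni v}c(e)\ell(e)
\end{equation}
for all $v$. A condition with denominator zero is omitted.

\subsection{Constructing the forest}

Let $r(v)$ be the least radius with $m(B(v,r(v)))\ge1/q$. Scan the vertices by increasing $r(v)$, and put $v$ into a set $Z$ if $B(v,r(v))$ is disjoint from the balls chosen so far. Then $|Z|\le q$. The function $\rho(v)=d(v,Z)$ is $1$-Lipschitz and satisfies $\rho(v)\le2r(v)$. Let $m'$ agree with $m$ outside $Z$ and vanish on $Z$. Then
\begin{equation}\label{eq:ball}
m'\big(B(v,\rho(v)/4)\big)<1/q\qquad\text{for all }v.
\end{equation}
Indeed, the ball is $\{v\}$ if $v\in Z$, and its radius is less than $r(v)$ otherwise.

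Put $N(x)=B(x,\rho(x)/20)$, and $N(Q)=\bigcup_{x\in Q}N(x)$ for a vertex set $Q$. A shortest path to $Z$ may pass through many values of $\rho$, so its neighborhood can be heavy in spite of \eqref{eq:ball}. We fix this by adding short segments to the target set.

\begin{lemma}\label{lem:forest}
There is a rooted forest with at most $2q$ roots, including all of $Z$, in which the root path $Q$ of any vertex $x$ has length at most $3\rho(x)$ and satisfies $m'(N(Q))\le4/q$.
\end{lemma}

\begin{proof}
We maintain a set $Y$, initially $Z$. Call $x$ \emph{close} if $d(x,Y)\le\rho(x)/8$. Take a shortest-path forest rooted at $Y$. Suppose that some path to $Y$ in this forest has a prefix $Q$ that contains no close vertex and has $m'(N(Q))\ge1/q$. Take the shortest such prefix of that path, call it a \emph{segment}, add its vertices to $Y$, and repeat. By \eqref{eq:ball}, each segment has $m'(N(Q))<2/q$.

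If $N(x)$ meets $N(y)$, then $d(x,y)\le(2\rho(x)+d(x,y))/20$, so $d(x,y)\le\rho(x)/8$. A new segment has no close vertex, so its neighborhood is disjoint from those of all earlier segments. Hence there are at most $q$ segments.

When the process stops, take the last shortest-path forest, add the edges of the segments, and root each segment at its last vertex. Together with $Z$, this gives at most $2q$ roots.

From a vertex $y$ of a segment to its root, the length is at most $\rho(y)$, because the segment was part of a shortest path to a superset of $Z$. A general vertex $x$ reaches some $y\in Y$ within length $\rho(x)$, and $\rho(y)\le2\rho(x)$. This gives the length bound.

Split a root path into three parts. The part before its first close vertex $x'$ has a neighborhood of measure less than $1/q$, because the process stopped. The part from $x'$ to $Y$ has length at most $\rho(x')/8$. Its neighborhood therefore lies within distance $(\frac18+\frac9{160})\rho(x')<\rho(x')/4$ of $x'$, and has measure less than $1/q$ by \eqref{eq:ball}. The rest, if any, lies in one segment.
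\end{proof}

\subsection{Thickening the paths}

Let $P$ be the union of $s$ root paths, and let $S$ be the set of their roots. Following~\cite{Le26}, choose $\tau\in[0,1/21]$ uniformly at random and put
\[
U=\{u: d(u,P)\le\tau\rho(u)\}\supseteq P.
\]
Let $u\in U$, and let $x\in P$ be nearest to $u$. Then $d(u,x)\le(\rho(x)+d(u,x))/21$, so $u\in N(x)$. A vertex of $U\cap Z$ lies on $P$ and is a root, so it belongs to $S$. Thus $U\setminus S\subseteq N(P)\setminus Z$. This set has $m$-measure at most $4s/q$, and \eqref{eq:m} gives $\nu(U\setminus S)\le8s\,\nu(V)/q$.

A shortest path from $u$ to $x$ stays in $U$. Indeed, its vertex $y$ at distance $a$ from $u$ has $d(y,P)\le\tau\rho(u)-a\le\tau\rho(y)$. Continuing along the root path of $x$, which lies in $P$, we get
\[
d_{G[U]}(u,S)\le\rho(u)/21+3\rho(x)\le4\rho(u).
\]

Finally, consider an edge $e=uv$ with $u\in N(P)\setminus Z$. If $u\in U$ and $v\notin U$, then
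\[
d(u,P)\le\tau\rho(u)\le\tau\rho(v)+\ell(e)<d(v,P)+\ell(e)\le d(u,P)+2\ell(e).
\]
This event has probability at most $42\,\ell(e)/\rho(u)$. So the sum in Theorem~\ref{thm:cut} has expectation at most
\[
168\sum_{u\in N(P)\setminus Z}\ \sum_{e\ni u}c(e)\ell(e)\ \le\ 168\cdot4\mu(G)\cdot\frac{4s}q .
\]
Some value of $\tau$ does at least as well as the expectation. \qed

\section{Root Paths on Surfaces: Proof of Theorem~\ref{thm:paths}}\label{sec:paths}

We first work in a triangulation, and count separately the root paths that end at one special vertex. Only these paths will enter the vortices.

\begin{lemma}\label{lem:tri}
Let $\cT$ be a triangulation of a surface of Euler genus at most $g$. Let $F$ be a rooted forest of $\cT$ with at most $q$ roots, one of which is $w$.
\begin{enumerate}
\item[(a)] If $g\ge1$, there are $O(\sqrt{gq}+g)$ root paths, at most $2g$ of them ending at $w$, such that $\cT[C\cup\{w\}]$ is planar for every connected set $C\not\ni w$ avoiding them.
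\item[(b)] If $g=0$, then for every family of pairwise touching connected sets there are $O(\sqrt q)$ root paths, at most three of them ending at $w$, whose union meets all the sets.
\end{enumerate}
\end{lemma}

\subsection{Cutting between levels}

Let $\Gamma$ be the graph whose nodes are the triangles of $\cT$, two being adjacent if they share an edge not in $F$. It has maximum degree at most $3$. It is connected, because a forest does not separate a surface. By Euler's formula, it has at most $q+g-1$ edges outside any spanning tree. For a vertex set $C$, let $C^*$ be the set of triangles having a corner whose root path meets $C$.

\begin{claim}\label{clm:star}
If $C$ is connected, then $C^*$ is connected in $\Gamma$. If $C_1$ and $C_2$ touch, then $C_1^*\cap C_2^*\ne\varnothing$.
\end{claim}

\begin{proof}
The second statement holds because equal or adjacent vertices lie on a common triangle. It reduces the first statement to the case $C=\{v\}$. The descendants of $v$ form a tree, and a thin neighborhood of this tree is a disc. The boundary circle of the disc visits exactly the triangles of $\{v\}^*$. It crosses $F$ at most once, at the edge from $v$ to its parent. So it traces a walk in $\Gamma$ through all these triangles.
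\end{proof}

Contract every tree of $F$ to a vertex. The \emph{level} of a tree, and of its vertices, is its hop distance from the tree of $w$ in the contracted graph. Levels of adjacent vertices differ by at most one. Write $V_{[i,j]}$ for the set of vertices with level between $i$ and $j$ inclusive.

\begin{claim}\label{clm:level}
There are sets $\cP_i$ of root paths, for $i\ge3$, with $\sum_i|\cP_i|=O(q+g)$ and the following properties. No path in $\cP_i$ ends at $w$. Every connected set that has a vertex of level below $i$ and a vertex of level above $i$ meets a path of $\cP_i$.
\end{claim}

\begin{proof}
Repeatedly delete nodes of degree at most one from $\Gamma$, and let $\Sigma$ be the set of nodes of degree three in what is left. If there are none, let $\Sigma$ be a single node, chosen on the cycle of $\Gamma$ if there is one. Then $|\Sigma|\le2(q+g)$, and every component $D$ of $\Gamma-\Sigma$ is a tree joined to $\Sigma$ by at most two edges.

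Glue the triangles of $D$ according to the edges of $D$. This gives a polygon with all corners on its boundary. All but at most two of its sides are edges of $F$. Hence the corners lie in one tree of $F$ or in two adjacent trees, and so they occupy at most two consecutive levels.

Let $\Sigma_i$ consist of the triangles of $\Sigma$ with a corner in $V_{[i-1,i+1]}$, and let $\cP_i$ consist of the root paths of their corners. Each triangle lies in at most four sets $\Sigma_i$, which gives the size bound. These corners have level at least $i-2\ge1$, so no path ends at $w$.

Suppose that a set $C$ as in the claim avoids $\cP_i$. Then $C^*\cap\Sigma_i=\varnothing$. Since $C$ has a vertex of level $i$, some triangle of $C^*$ has a corner of level $i$. This triangle is not in $\Sigma$, so it lies in a component $D$ of $\Gamma-\Sigma$. All corners of $D$ are in $V_{[i-1,i]}$, or all are in $V_{[i,i+1]}$. Therefore every neighbor of $D$ in $\Gamma$ belongs to $\Sigma_i$, and Claim~\ref{clm:star} gives $C^*\subseteq D$. This is impossible, since $C$ has vertices both below and above level $i$.
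\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tri}]
Let $t\ge1$ be an integer, to be fixed below. For some $r\in\{3,\dots,t+2\}$, the sets $\cP_r,\cP_{r+t},\cP_{r+2t},\dots$ contain $O((q+g)/t)$ paths in total. Select all these paths. Every connected set that avoids them lies in one of the \emph{slabs}
\[
L_0=V_{[0,r]},\qquad L_j=V_{[r+(j-1)t,\ r+jt]}\quad(j\ge1).
\]
Each slab has at most $t+3$ levels.

Extend $F$ to a spanning tree $T$ rooted at $w$, by joining each tree of level $i\ge1$ to a tree of level $i-1$. A root path of $T$ visits at most one tree of $F$ per level. Its part in any one tree is covered by two root paths of $F$, and its part in the tree of $w$ is a single root path of $F$. Therefore:
\begin{quote}
$(*)$\quad The part of a root path of $T$ in any $\lambda$ levels is covered by at most $2\lambda$ root paths of $F$. At most one of them ends at $w$, and none does if level $0$ is not included.
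\end{quote}

\emph{Part (b).} Take $t=\lceil\sqrt q\,\rceil$. Each set of the family that avoids the selected paths lies in a slab. These sets touch pairwise, so they all lie in a window of $3(t+3)$ consecutive levels. Now apply Claim~\ref{clm:star} with $T$ in place of $F$. The corresponding graph $\Gamma$ is a tree, and the sets $C^*$ are pairwise intersecting subtrees. They have a common node by the Helly property. So three root paths of $T$ together meet every set of the family. Cover their parts in the window using $(*)$. In total we use $O(\sqrt q)$ paths, at most three of which end at $w$.

\smallskip
\emph{Part (a).} Take $t=\lceil\sqrt{q/g}\,\rceil$. The graph $\cT[V_{[0,i]}]$ is connected. Let $\gamma_i$ be the Euler genus of a regular neighborhood of it in the surface, so that $\gamma_0\le\gamma_1\le\dots\le g$. Let $J_0=\cT[L_0]$. For a slab $L_j=V_{[a,b]}$ with $j\ge1$, let $J_j$ be obtained from $\cT[V_{[0,b]}]$ by contracting $V_{[0,a-1]}$ to one vertex and deleting loops.

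We claim that $J_j$ can be drawn in a surface of Euler genus $\gamma_b-\gamma_{a-1}$. Start with the neighborhood of $\cT[V_{[0,b]}]$, capped with discs. Cut out a thinner neighborhood of $\cT[V_{[0,a-1]}]$, and glue in a sphere with the same number of holes. The surface stays connected, and its Euler genus drops by $\gamma_{a-1}$. Inside the sphere with holes, the severed edges can be extended without crossings to a common point. This proves the claim.

Each difference $\gamma_i-\gamma_{i-1}$ is counted for at most two slabs. So the graphs $J_j$, $j\ge0$, are drawn in surfaces of total Euler genus at most $3g$. The tree $T$ induces a spanning tree of each $J_j$, rooted at $w$ if $j=0$ and at the contracted vertex otherwise. Apply Lemma~\ref{lem:cotree} to each $J_j$, and cover the parts of the resulting paths in $L_j$ using $(*)$. This adds $O(gt)$ root paths. Only those for $J_0$ can end at $w$, and at most $2g$ do. The total is $O((q+g)/t+gt)=O(\sqrt{gq}+g)$.

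Let $C\not\ni w$ be connected and avoid all selected paths, say $C\subseteq L_j$. If $j=0$, then $\cT[C\cup\{w\}]$ is a subgraph of the planar graph given by Lemma~\ref{lem:cotree}. If $j\ge1$, the same holds for $\cT[C]$, and $w$ has no neighbor in $C$.
\end{proof}

\subsection{Pockets and vortices}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
We may assume $W\ne\varnothing$. Let $F$ be the given forest, let $J=\torso(G,W)$, and let $(M,w,R,\varphi)$ be the model. We transfer $F$ first to $J$ and then to a triangulation.

If the root path of $v\in W$ contains another vertex of $W$, let the first one be the parent of $v$. The two are adjacent in $J$. Group the remaining vertices of $W$ by their root $z$ in $F$. A group is $\{z\}$ if $z\in W$. Otherwise it consists of neighbors of the pocket containing $z$, and so is a clique of $J$. In each group, make one vertex a root and the parent of the others. This gives a rooted forest $F'$ of $J$ with at most $q$ roots. Each of its root paths is covered by two root paths of $F$.

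Extend $M$ to a triangulation $\cT$ of a surface of Euler genus at most $g$, by adding vertices and edges. Call $v\in W$ \emph{plain} if $\varphi(v)$ is a single vertex outside $R$, and identify $v$ with that vertex. Define a rooted forest $F''$ of $\cT$ as follows.
\begin{itemize}
\item The vertex $w$ is a root, and it is the parent of every vertex of $R$.
\item Plain roots of $F'$ remain roots. If a plain vertex $v$ has parent $v'$ in $F'$, its parent in $F''$ is a neighbor of $v$ in $\varphi(v')$.
\item All other vertices, which lie in no set $\varphi(v)$, are then attached as descendants.
\end{itemize}
This forest has at most $q+1$ roots. A root path $Q$ of $F''$ consists, in this order, of vertices in no set $\varphi(v)$, plain vertices from one root path of $F'$, and possibly one vertex of $R$ and the vertex $w$. So the vertices $v\in W$ with $\varphi(v)\cap Q\ne\varnothing$ are covered by $2$ root paths of $F$, or by $2+p$ if $Q$ ends at $w$. Call these paths the \emph{cover} of $Q$.

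For a connected set $C$ of $G$ that meets $W$, put $\varphi(C)=\bigcup_{v\in C\cap W}\varphi(v)$. The set $C\cap W$ is connected in $J$, so $\varphi(C)$ is connected in $\cT-w$. If $C$ avoids the cover of $Q$, then $\varphi(C)$ avoids $Q$.

For (a), take the covers of the paths in Lemma~\ref{lem:tri}(a). They contain $O(\sqrt{gq}+gp)$ paths. Let $C$ be connected and avoid them. We may assume that it meets $W$. Then $\cT[\varphi(C)\cup\{w\}]$ is planar. With $R\cap\varphi(C)$ and the restriction of $\varphi$, it is a $(0,p)$-model of $J[C\cap W]$, which contains $\torso(G[C],C\cap W)$.

For (b), consider the connected sets that meet $W$ and carry more than half of $\nu$. Any two such sets $C_1,C_2$ intersect. If they share a vertex in a pocket, then each contains a neighbor of that pocket. So in all cases $C_1\cap W$ and $C_2\cap W$ touch in $J$, and $\varphi(C_1)$ and $\varphi(C_2)$ touch in $\cT$. Apply Lemma~\ref{lem:tri}(b) to the sets $\varphi(C)$. The covers of the resulting paths contain $O(\sqrt q)+3p$ root paths of $F$, and together they meet every such set $C$.
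\end{proof}

\paragraph{Running time.}
Apart from Theorem~\ref{thm:structure}, two choices were not explicit. The threshold $\tau$ yields at most $n$ different sets $U$, and all can be tried. The triangle and the window in Lemma~\ref{lem:tri}(b) can be found by trying all candidates and testing the conclusion of Theorem~\ref{thm:paths}(b). Rerouting keeps the number of edges fixed, and there are $O(\log n)$ rounds of cuts, so all numbers have polynomial bit length. The whole construction takes time $f(h)$ times a fixed polynomial.

\section{The Lower Bound: Proof of Theorem~\ref{thm:lower}}

We give two graphs with unit lengths, one for each term of $\Lambda$. In both we count stretched edges at each scale separately, as in~\cite{AKPW95,CG04}. Throughout, $k\ge h^2$, and $H$ is any graph of treewidth at most $k$ with $V(G)\subseteq V(H)$ and $d_H\ge d_G$.

Let $Y\subseteq V(G)$ with $|Y|\ge12(k+1)$. Some set $S$ of at most $k+1$ vertices separates $H$ into two sides, each with at most $2|Y|/3$ vertices of $Y$. Color one side red, and the other side and $S$ blue. Each color has at least $|Y|/4$ vertices of $Y$. We call this a \emph{coloring for $Y$}. At scale $\lambda$, call a vertex $v$ of $G$ \emph{near} $\sigma\in S$ if $d_H(v,\sigma)<\lambda/2$. We use three facts.
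\begin{enumerate}
\item[(i)] Two vertices near the same $\sigma$ are at distance less than $\lambda$ in $G$.
\item[(ii)] If $u$ and $v$ have different colors and neither is near $S$, then $d_H(u,v)\ge\lambda$.
\item[(iii)] Call the rows and columns of a two-colored $a\times a$ grid its \emph{lines}. If fewer than $a/4$ lines are bichromatic, then all other lines have one common color, and fewer than $a^2/16$ vertices have the other color.
\end{enumerate}

\subsection{The planar term}

This is the grid argument of Carroll and Goel~\cite{CG04}, arranged to bound the excess over $1$.

\begin{lemma}\label{lem:grid}
Let $G$ be the square grid of side $32k\cdot2^L$, and let $uv$ be a uniformly random edge. Then $\E[d_H(u,v)]\ge1+L/(1024k)$.
\end{lemma}

\begin{proof}
Let $\lambda=2^j$ with $1\le j\le L$, and tile $G$ by blocks of side $a=32k\lambda$. Take a coloring for one block. By (iii), at least $8k\lambda$ of its lines are bichromatic. By (i), at most $2\lambda(k+1)\le4k\lambda$ lines contain a vertex near $S$. By (ii), the block has at least $4k\lambda=a/8$ edges whose ends are at distance at least $\lambda$ in $H$. Thus $\Pr[d_H(u,v)\ge\lambda]\ge1/(16a)=1/(512k\lambda)$. The lemma follows from
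\[
\E[d_H(u,v)]\ge1+\sum_{j=1}^L2^{j-1}\Pr[d_H(u,v)\ge2^j].\qedhere
\]
\end{proof}

\subsection{The genus term}

Assume that $h$ exceeds a large constant. Let $g=\Theta(h^2)$ now be the largest even integer with $3g<(h-5)(h-6)/6$. We use the example of Gilbert, Hutchinson, and Tarjan~\cite{GHT84}. Take a cubic graph on $g$ vertices with edge expansion at least an absolute constant $\alpha>0$. Replace each vertex by an $a\times a$ grid, called a \emph{patch}. For each edge of the expander, match a side of one patch to a side of the other in order, using each side at most once.

The resulting graph $B$ has maximum degree $4$. One handle per matching shows that its Euler genus is at most $3g$. By Euler's formula, $K_{h-2}$ has Euler genus at least $(h-5)(h-6)/6$, so $B$ has no $K_{h-2}$ minor.

\begin{claim}\label{clm:expand}
There is a constant $\eta\in(0,1/64]$ such that, if each of two colors covers at least a quarter of $V(B)$, then at least $\eta ga$ edges are bichromatic.
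\end{claim}

\begin{proof}
Suppose not. Then at most $4\eta g$ patches have $a/4$ or more bichromatic lines. Give every other patch the common color from (iii). Each color is given to at least $(\frac14-\frac1{16}-4\eta)g\ge g/8$ patches. So at least $(\alpha/8-12\eta)g$ edges of the expander join a red patch to a blue one. On each side of a colored patch, at least $3a/4$ vertices have its color. Each of these matchings therefore has at least $a/2$ bichromatic edges. For small $\eta$ this is a contradiction.
\end{proof}

Take $a=\lceil20k/(\eta g)\rceil$. Subdivide every edge of $B$ once, and call the resulting $N=O(k^2/g)$ edges \emph{core edges}. Add a terminal $s$ adjacent to all vertices of $B$, and a terminal $t$ adjacent to all subdivision vertices. The new graph $Q$ has at most $3N$ edges. Its terminals are at distance $3$, and each core edge is the middle of a unique shortest path between them.

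We now substitute $Q$ into itself, as is done for the diamond graphs in~\cite{GNRS04}. Let $G_0$ be a single edge. Let $G_{j+1}$ be $Q$ with each edge replaced by a copy of $G_j$, whose terminals are identified with the ends of the edge. The terminals of $G_j$ are at distance $3^j$, and $G_j$ has at most $2(3N)^j$ vertices. The graph $Q+st$ has no $K_h$ minor, and gluing along edges preserves this property. So $G_j$ is $K_h$-minor-free.

Define a random path of length $3^j$ between the terminals of $G_j$ recursively: pick a uniformly random core edge, take the three-edge path of $Q$ through it, and recurse independently in its three copies of $G_{j-1}$. Let $uv$ be a uniformly random edge of the random path in $G_L$.

\begin{lemma}\label{lem:genus}
For $G=G_L$ we have $\E[d_H(u,v)]\ge1+\Omega((L-1)\,h^2/k)$.
\end{lemma}

\begin{proof}
Let $\lambda=3^j$ with $1\le j<L$, and condition on the copy of $G_{j+1}$ that contains $uv$. Take a coloring for the vertices of $B$ at the top of this copy. There are $ga^2\ge12(k+1)$ of them. By Claim~\ref{clm:expand}, at least $20k$ core edges have ends of different colors.

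The graph $G_L$ is also obtained from $G_{L-j}$ by replacing every edge with $G_j$. So the copies of $G_j$ on two disjoint core edges are at distance at least $\lambda$ in $G_L$. By (i), the core edges whose copies contain a vertex near a given $\sigma\in S$ intersect pairwise. They form a star, so there are at most four of them. This leaves at least $20k-4(k+1)\ge k$ bichromatic core edges whose copies contain no vertex near $S$.

The edge $uv$ lies in each of these copies with probability $1/(3N)$. Given that it does, it is a uniformly random edge of a path of length $\lambda$ whose ends have different colors. So it is bichromatic with probability at least $1/\lambda$. By (ii), $\Pr[d_H(u,v)\ge\lambda]\ge k/(3N\lambda)$. Hence
\[
\E[d_H(u,v)]\ge1+\sum_{j=1}^{L-1}2\cdot3^{j-1}\cdot\frac{k}{3N\cdot3^j}=1+\frac{2(L-1)k}{9N}.
\]
Finally, $k/N=\Omega(h^2/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
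Suppose that $k\ge h^2$ and $n\ge k^{C_1}$ for a large constant $C_1$. With at most $n$ vertices, we can take $L=\Omega(\log n)$ in Lemma~\ref{lem:grid} and $L-1=\Omega(\log n/\log k)$ in Lemma~\ref{lem:genus}. Use the graph that gives the better bound; for bounded $h$ the grid suffices. Both lemmas hold for every host. Averaging over a random host, we see that every stochastic embedding into treewidth at most $k$ has expected distortion at least $1+c_1\Lambda$ on some edge, for a constant $c_1\in(0,1)$.

Now take $c=c_1/4$ and $k=\lfloor c\,\kappa(1+h^2/\log\kappa)\rfloor$. If $C$ is large, the assumption $h^C\le\kappa\le n^{1/C}$ gives $h^2\le k\le\kappa^2$ and $n\ge k^{C_1}$. Since $\log k\le2\log\kappa$, we get $\Lambda\ge\eps/(2c)$. The expected distortion is then at least $1+2\eps$. So distortion $1+\eps$ requires a host of treewidth at least $k+1$.
\end{proof}

\small
\begin{thebibliography}{CCCLPP25}

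\bibitem[AKPW95]{AKPW95} N.~Alon, R.~Karp, D.~Peleg, and D.~West. A graph-theoretic game and its application to the $k$-server problem. \emph{SIAM J. Comput.}, 1995.

\bibitem[Bar96]{Bar96} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. \emph{FOCS}, 1996.

\bibitem[BCE+21]{BCE21} N.~Bousquet, W.~Cames van Batenburg, L.~Esperet, G.~Joret, W.~Lochet, C.~Muller, and F.~Pirot. Packing and covering balls in graphs excluding a minor. \emph{Combinatorica}, 2021.

\bibitem[CCCLPP25]{CCCLPP25} H.-C.~Chang, V.~Cohen-Addad, J.~Conroy, H.~Le, Ma.~Pilipczuk, and Mi.~Pilipczuk. Embedding planar graphs into graphs of treewidth $O(\log^3 n)$. \emph{SODA}, 2025. arXiv:2411.00216.

\bibitem[CCG+98]{CCGGP98} M.~Charikar, C.~Chekuri, A.~Goel, S.~Guha, and S.~Plotkin. Approximating a finite metric by a small number of tree metrics. \emph{FOCS}, 1998.

\bibitem[CG04]{CG04} D.~Carroll and A.~Goel. Lower bounds for embedding into distributions over excluded minor graph families. \emph{ESA}, 2004.

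\bibitem[CLPP23]{CLPP23} V.~Cohen-Addad, H.~Le, Ma.~Pilipczuk, and Mi.~Pilipczuk. Planar and minor-free metrics embed into metrics of polylogarithmic treewidth with expected multiplicative distortion arbitrarily close to 1. \emph{FOCS}, 2023.

\bibitem[DV95]{DV95} H.~Djidjev and S.~Venkatesan. Planarization of graphs embedded on surfaces. \emph{WG}, 1995.

\bibitem[Epp03]{Epp03} D.~Eppstein. Dynamic generators of topologically embedded graphs. \emph{SODA}, 2003.

\bibitem[FRT04]{FRT04} J.~Fakcharoenphol, S.~Rao, and K.~Talwar. A tight bound on approximating arbitrary metrics by tree metrics. \emph{J. Comput. Syst. Sci.}, 2004.

\bibitem[GHT84]{GHT84} J.~Gilbert, J.~Hutchinson, and R.~Tarjan. A separator theorem for graphs of bounded genus. \emph{J. Algorithms}, 1984.

\bibitem[GNRS04]{GNRS04} A.~Gupta, I.~Newman, Y.~Rabinovich, and A.~Sinclair. Cuts, trees and $\ell_1$-embeddings of graphs. \emph{Combinatorica}, 2004.

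\bibitem[Gro03]{Gro03} M.~Grohe. Local tree-width, excluded minors, and approximation algorithms. \emph{Combinatorica}, 2003.

\bibitem[GSW25]{GSW25} M.~Gorsky, M.~Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. \emph{FOCS}, 2025.

\bibitem[Le26]{Le26} H.~Le. Planar graphs embed into graphs with treewidth $O(\log n/\eps)$. arXiv:2611.31072, 2026.

\bibitem[LT79]{LT79} R.~Lipton and R.~Tarjan. A separator theorem for planar graphs. \emph{SIAM J. Appl. Math.}, 1979.

\bibitem[MP22]{MP22} D.~Marx and Mi.~Pilipczuk. Optimal parameterized algorithms for planar facility location problems using Voronoi diagrams. \emph{ACM Trans. Algorithms}, 2022.

\bibitem[MPW26]{MPW26} D.~Marx, Mi.~Pilipczuk, and K.~W\k{e}grzycki. Weighted treewidth on minor-free graphs: combinatorics and approximation. arXiv:2612.17200, 2026.

\bibitem[RS03]{RS03} N.~Robertson and P.~Seymour. Graph minors XVI: Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B}, 2003.

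\end{thebibliography}
\end{document}
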